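\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\ra{\rightarrow}
\def\cA{{\mathcal A}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cI{{\mathcal I}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\cU{{\mathcal U}}
\def\cV{{\mathcal V}}
\def\cW{{\mathcal W}}
\def\gl{\mathfrak{gl}}
\def\gsl{\mathfrak{sl}}
\def\fB{\mathfrak{B}}
\def\fM{\mathfrak{M}}
\def\fL{\mathfrak{L}}
\def\fP{\mathfrak{P}}
\def\one{\mathbf{1}}
\def\Res{\operatorname{Res}}
\def\Tor{\operatorname{Tor}}
\def\rad{\operatorname{rad}}
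\def\wt{\operatorname{wt}}
\def\pr{\operatorname{pr}}

\begin{document}
\pagestyle{plain}

\title{The deformed $\cW_{1+\infty}$ algebra with integral parameters: free field realizations and associated varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The deformed $\cW_{1+\infty}$ algebra $\cW(m)$ depends on a complex number $m$ and on nonzero numbers $h_1,h_2,h_3$ with sum zero. Its simple quotient $\cV(m)$ is a proper quotient when $m\in\Z h_1+\Z h_2$. For all such parameters, including all rational values of $h_1/h_2$, we embed $\cV(m)$ in a tensor product of Heisenberg algebras and minimal models of type $A$. The factors are read off from the factorization of a generic quasihomogeneous polynomial. We then determine the associated variety of $\cV(m)$. It is irreducible, and it is parametrized by deformed power sums with one variable for each factor. Finally, we find a minimal strong generating set for $\cV(m)$.
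\end{abstract}

\keywords{vertex algebra; $\cW$-algebra; associated variety; free field realization; affine Yangian; plane partition}
\maketitle

\section{Introduction}

The vertex algebra $\cW_{1+\infty,c}$ is the simple quotient of the vacuum module for the centrally extended Lie algebra of differential operators on the circle. It differs from the vacuum module only when $c$ is an integer. For $c=n>0$ it is a principal $\cW$-algebra of $\gl_n$ \cite{FKRW}, and for $c=-n$ it has one strong generator in each weight below $(n+1)^2$ \cite{LI}. Creutzig and Linshaw \cite{CLI} studied these two algebras as a Howe pair inside the super $\cW_{1+\infty}$ algebra. They found a minimal strong generating set for the latter, and constructed deformations of it by means of cosets and free fields. Deformations of this kind are now known to be quotients of universal two-parameter vertex algebras \cite{LII,CLII,CKLSS}. Their structure is well understood for generic values of the deformation parameter, and much less so at special values. In this paper we treat all values of that parameter in the bosonic case.

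The universal algebra $\cW(m)$ depends on $m\in\C$ and on nonzero numbers $h_1,h_2,h_3$ with $h_1+h_2+h_3=0$. Only the ratios of these four numbers matter. It interpolates between the algebras $\cW^k(\gl_N)$, where $N=m/h_3$ and $k+N=-h_2/h_1$, and by triality it is symmetric in the $h_i$ \cite{GG,PI,GRZ}. For $m\neq 0,2h_1,2h_2,2h_3$ it is the tensor product of a Heisenberg algebra with Linshaw's algebra $\cW(c,\lambda)$, where
$$c=\prod_i(m/h_i-1),\qquad \lambda^{-1}=\prod_i(m/h_i-2).$$
Under mild hypotheses, every vertex algebra of type $\cW(2,3,\dots,N)$ is a quotient of $\cW(c,\lambda)$ \cite{LII}. Our parameters cover the $(c,\lambda)$-plane except for the curves $\lambda=0$ and $4\lambda(c-1)=1$.

Write $\cV(m)=\cW(m)/\cI(m)$ for the simple quotient, and call $m$ \emph{integral} if $m=l_1h_1+l_2h_2+l_3h_3$ for some $l\in\N^3$, where $\N=\Z_{\geq0}$. These equations define the truncation curves of the $Y$-algebras of Gaiotto and Rap\v{c}\'ak \cite{GR}. They include the curves of the principal $\cW$-algebras, the parafermion algebras, and the affine cosets of all hook-type $\cW$-algebras and $\cW$-superalgebras in type $A$ \cite{CLII}. At a generic point of such a curve, the strong generating type was found in \cite{CLII}, and free field realizations appear in \cite{BFM,PR}. When $h_1/h_2$ is rational, infinitely many curves pass through each integral point, and $\cV(m)$ can be far smaller than the generic algebra on any of them.

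Our results are stated in terms of a decomposition $m=m_1+\dots+m_r$ of an integral $m$ into \emph{parts}. If $h_1/h_2\notin\mathbb{Q}$, there is a unique $l$ as above with $\min l_i=0$, and the parts are $l_i$ copies of $h_i$, for $i=1,2,3$. If $h_1/h_2\in\mathbb{Q}$, we rescale and renumber so that
\begin{equation}\label{rational}
(h_1,h_2,h_3)=(a,b,-a-b),\qquad a,b\ \text{coprime positive integers}.
\end{equation}
Let $\Sigma=\N a+\N b$, and let $j\geq0$ be minimal such that $m-jh_3\in\Sigma$. There is a unique expression
\begin{equation}\label{parts}
m=jh_3+\rho a+\rho' b+s\,ab,\qquad 0\leq\rho<b,\quad 0\leq\rho'<a,\quad s\geq0.
\end{equation}
The parts are $j$ copies of $h_3$, $s$ copies of $ab$, and whichever of $\rho a$, $\rho' b$ are nonzero. To see their meaning, give variables $\xi_i$ degree $h_i$. In a generic polynomial of degree $m$, the term of lowest order in $\xi_3$ is a multiple of
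$$\xi_3^j\,\xi_1^{\rho}\,\xi_2^{\rho'}\prod_{i=1}^s(\xi_1^b-c_i\xi_2^a).$$
The algebras attached to single parts are familiar. Each $\cV(h_i)$ is a rank one Heisenberg algebra. For $2\leq N\leq b$, $\cV(Na)$ is a Heisenberg algebra tensored with the minimal model $\cW_k(\gsl_N)$ at $k+N=(a+b)/b$, and likewise with $a$ and $b$ interchanged.

Let $m\neq0$ be integral. We will show that the Miura coproduct induces an embedding
\begin{equation}\label{introemb}
\cV(m)\hookrightarrow\cV(m_1)\otimes\dots\otimes\cV(m_r);
\end{equation}
see Theorem \ref{embedding}. Next, we determine the associated variety. Zhu's commutative algebra of $\cW(m)$ is a polynomial ring $\C[p_1,p_2,\dots]$, and Theorem \ref{variety} says that the associated variety of $\cV(m)$ is the image of the map
\begin{equation}\label{introvar}
(y_1,\dots,y_r)\mapsto(p_k)_{k\geq1},\qquad p_k=m_1y_1^k+\dots+m_ry_r^k .
\end{equation}
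In particular it is irreducible of dimension $r$. One of these dimensions comes from the Heisenberg factor, so the minimal models, which are $C_2$-cofinite by \cite{Ar}, are exactly the case $r=1$. Finally, Theorem \ref{type} says that $\cV(m)$ has a minimal strong generating set with one field in each weight $1,2,\dots,d-1$, where
\begin{equation}\label{defd}
d=\min\{(l_1+1)(l_2+1)(l_3+1)\ |\ l\in\N^3,\ l_1h_1+l_2h_2+l_3h_3=m\}.
\end{equation}

For example, if $k+N=(a+b)/b$ and $N=sb+\rho$, the simple algebra $\cW_k(\gl_N)$ embeds in a product of $s$ minimal models for $\gl_b$ and one for $\gl_\rho$. If $(a,b,m)=(2,3,1)$, we are on the parafermion curve of $\gsl_2$ at level $1/2$, and the parts are $6$ and $-5$. The target of \eqref{introemb} is then the Lee--Yang model with two bosons, in agreement with Adamovi\'c's realization of $L_k(\gsl_2)$ \cite{Ad}. For affine vertex algebras, closures of sheets were found as associated varieties by Arakawa and Moreau \cite{AM}, and a formula at all rational levels above the critical one has been conjectured in simply laced type by Shan, Yan and Zhao \cite{SYZ}. Formula \eqref{introvar} solves the corresponding problem for $\cW(m)$. The functions in it generalize the deformed power sums of Sergeev and Veselov \cite{SeV}.

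The proofs use the action of the affine Yangian of $\gl_1$ \cite{MO,SV,T}. It identifies all the $\cW(m)$ with one vector space, in which $\cI(m)$ is the kernel of an explicit operator. This step is modeled on the use of prefundamental representations in \cite{HJ}. We show that both the existence of embeddings such as \eqref{introemb} and the points of the associated variety are governed by inclusions between these kernels. The hardest inclusions come from a degree bound for the generators of $\cI(m)$, which we prove by adapting Nakajima's method of graded quiver varieties \cite{N} to instanton moduli spaces. We do not treat the deformations of the super $\cW_{1+\infty}$ algebra.

\section{Vertex algebras}

Our vertex algebras are even, conformal, and graded by $\N$, with finite-dimensional pieces and $\cV_0=\C 1$. We write $u(z)=\sum u_{(n)}z^{-n-1}$, and $u_n=u_{(n+k-1)}$ if $u$ has conformal weight $k$. Let
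$$C_2(\cV)=\text{span}\{u_{(-2)}v\},\qquad R_\cV=\cV/C_2(\cV).$$
The Wick product makes $R_\cV$ a commutative algebra, and we call the image of $u$ in $R_\cV$ its \emph{symbol}. The \emph{associated variety} $X_\cV$ is the set of homomorphisms $R_\cV\ra\C$, which we regard as linear functionals on $\cV$.

Li \cite{Li} constructed a decreasing filtration $F^\bullet\cV$ with $F^1\cV=C_2(\cV)$ and $F^n\cV\subset\cV_{\geq n}$, whose associated graded algebra is generated by $R_\cV$ as a differential algebra. Hence a set of homogeneous fields strongly generates $\cV$ if and only if their symbols generate $R_\cV$. The ideal generated by $u$ is spanned by the elements $v_{(n)}u$. So if $\cV$ is simple and $u\neq0$ is homogeneous, then $v_{(n)}u=1$ for some $n$ and some homogeneous $v$. A tensor product of simple vertex algebras is simple.

\section{The deformed $\cW_{1+\infty}$ algebra}

Choose $\beta$ with $\beta^2=-h_1h_2h_3$, and set $\alpha=h_3^2/\beta$. Let $\cH$ be the Heisenberg algebra with generator $A$ satisfying $A(z)A(w)\sim h_3(z-w)^{-2}$. In $\cH^{\otimes N}$, write
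$$(\alpha\partial+A_1)\cdots(\alpha\partial+A_N)=(\alpha\partial)^N+\sum_{k\geq1}U_k(\alpha\partial)^{N-k}.$$
The fields $U_1,\dots,U_N$ freely generate the principal $\cW$-algebra of $\gl_N$ \cite{AMo}. The structure constants are polynomials in $N$. Substituting $N=m/h_3$ gives the vertex algebra $\cW(m)$, which is freely generated by fields $U_k$ of weight $k$, for $k\geq1$. Multiplication of the above operators, now regarded as pseudodifferential operators, defines coassociative homomorphisms
$$\Delta:\cW(m'+m'')\ra\cW(m')\otimes\cW(m'').$$
We refer to \cite{PI,GRZ} for these facts. The Miura map $\cW(Nh_3)\ra\cH^{\otimes N}$ is injective in weights at most $N$. Therefore an identity which is polynomial in $m$ may be checked in $\cH^{\otimes N}$ for large $N$, and we do this without further comment.

The field $J=U_1$ satisfies $[J_k,J_l]=km\delta_{k+l,0}$ and $J_0=0$. The field $L=h_3^{-1}(\frac12:\!JJ\!:-\,U_2)$ is a conformal vector. We have $R_{\cW(m)}=\C[p_1,p_2,\dots]$, where $p_k$ is the polynomial in the $U_i$ which becomes $h_3\sum_i(A_i/h_3)^k$ in $R_{\cH^{\otimes N}}$. Clearly $\Delta p_k=p_k\otimes1+1\otimes p_k$. Put $p_0=m$. We identify a point of $X_{\cW(m)}$ with the linear functional $\mu$ on $\C[y]$ given by $\mu(y^k)=p_k$ for $k\geq0$. Thus the point \eqref{introvar} is $\sum m_i\delta_{y_i}$, where $\delta_{y_i}$ is evaluation at $y_i$.

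\begin{lemma}\label{witt}
If $u\in\cW(m)$ has weight $k$ and symbol $p_k$, then $u_{(1)}$ induces the derivation $p_l\mapsto kl\,p_{k+l-2}$ of $R_{\cW(m)}$. Consequently $\cW(m)$ is generated by $U_1,U_2,U_3$. Moreover, the symbols of elements of $\cI(m)$ form an ideal which is stable under the linear vector fields $\Theta_g$, for $g\in\C[y]$, where $(\Theta_g\mu)(f)=\mu(gf')$.
\end{lemma}

\begin{proof}
Let $u,v\in\cH^{\otimes N}$ have weights $k,l$. Every term of $u_{(0)}v$ or $u_{(1)}v$ involves a contraction, so it has at most $k+l-2$ factors. Hence $u_{(0)}v$ has symbol zero, and $u_{(1)}v$ has symbol $h_3\sum_i(\partial\bar u/\partial A_i)(\partial\bar v/\partial A_i)$, where bars denote symbols. This proves the first claim. The second follows by taking $k=3$. For the third, note that the derivation is $k\Theta_{y^{k-1}}$.
\end{proof}

Since $J_0=0$, the operator $\theta_t=\exp(tJ_1)$ is an automorphism of $\cW(m)$ and of $\cV(m)$. On the associated variety it acts by the translation $y\mapsto y+t$. We call $m=n_1+\dots+n_l$ a \emph{splitting} if the iterated coproduct descends to a homomorphism $\cV(m)\ra\cV(n_1)\otimes\dots\otimes\cV(n_l)$. Such a map is automatically injective.

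\begin{prop}\label{criterion}
If $m=\sum n_i$ is a splitting, then $\mu=\sum n_i\delta_{y_i}$ lies in $X_{\cV(m)}$ for all $y_1,\dots,y_l$. Conversely, if $\mu\in X_{\cV(m)}$ for some distinct $y_1,\dots,y_l$, then $m=\sum n_i$ is a splitting. In particular, the terms of a splitting may be permuted or grouped.
\end{prop}

\begin{proof}
Let $\cU=\bigotimes\cV(n_i)$ and $\Phi=(\bigotimes\theta_{y_i})\circ\Delta:\cW(m)\ra\cU$. Then $\mu(u)$ is the weight zero component of $\Phi(u)$, which gives the first assertion.

Suppose that the $y_i$ are distinct. A polynomial can have prescribed Taylor expansions of order $n$ at all the $y_i$. Hence $R_{\cW(m)}\ra R_\cU/(R_\cU)_{>n}$ is onto, for every $n$. The space $\cU_{>n}$ is stable under $\partial$ and under Wick products with $\cU$. By Li's filtration, it follows that $\Phi(\cW(m))+\cU_{>n}=\cU$.

Assume that $\Phi(u)\neq0$ for some $u\in\cI(m)$, and let $u'$ be its lowest weight component. Choose a homogeneous $v'\in\cU$ and an integer $k$ with $v'_{(k)}u'=1$. Choose $v\in\cW(m)$ such that $\Phi(v)$ has lowest component $v'$. Then $\mu(v_{(k)}u)=1$, so $\mu\notin X_{\cV(m)}$.
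\end{proof}

\section{The affine Yangian of $\gl_1$}

Define a field $w$ and an operator $D$ on $\cW(m)$ by
$$w=\frac1{2\alpha}\Big(U_3\,-:\!U_1U_2\!:+\,\frac13:\!U_1U_1U_1\!:\Big),\qquad D=w_0+h_3L_0-\frac12\sum_{k>0}(k+1)J_{-k}J_k .$$
In $\cH^{\otimes N}$, up to terms $\partial^2A_i$, whose zero modes vanish,
$$w=\frac1{6\alpha}\sum_iA_i^3-\frac12\sum_{i<j}A_i\partial A_j-\frac12\sum_i(i-1)A_i\partial A_i .$$
It follows that
\begin{equation}\label{cubic}
D=\sum_i\Big(\frac{(A_i^3)_0}{6\alpha}+\sum_{k>0}\big(i-1-\tfrac{k-1}2\big)A_{i,-k}A_{i,k}\Big)-\sum_{i<j}\sum_{k>0}kA_{j,-k}A_{i,k}.
\end{equation}
This is the cubic operator of \cite{MO,SV}, with framing parameters $(i-1)h_3$. Set
$$e_0=J_{-1},\qquad f_0=J_1,\qquad e_{k+1}=[D,e_k],\qquad f_{k+1}=[f_k,D].$$
Let $\cP=\bigoplus_{n\geq0}\cP_n$, where $\cP_n=\C[z_1,\dots,z_n]$. We define a linear map $\cP\ra\cW(m)$, $F\mapsto F(e)1$, by sending $z_1^{k_1}\cdots z_n^{k_n}$ to $e_{k_n}\cdots e_{k_1}1$. Finally, let
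$$\varphi(z)=\prod_{i=1}^3\frac{z+h_i}{z-h_i},\qquad\psi_m(z)=\frac{z-m}z,\qquad\psi_\infty(z)=\frac1z.$$
We need only the following part of the Yangian relations. It is proved for $\cH^{\otimes N}$ in \cite{MO,SV}; see \cite{T,PII} for this presentation.

\begin{thm}[Maulik--Okounkov, Schiffmann--Vasserot]\label{yangian}
The commutator $\Psi_{k+l}=[f_k,e_l]$ depends only on $k+l$. With $\psi=\psi_m$, we have the following identity of series in $z^{-1}$, for $F\in\cP_n$:
$$\Big(1-\sum_{k\geq0}\Psi_kz^{-k-1}\Big)F(e)1=\Big(\psi(z)\prod_{i=1}^n\varphi(z-z_i)\,F\Big)(e)1 .$$
\end{thm}

Thus our operators lift to $\cP$. The operator $e_k$ multiplies $F\in\cP_n$ by $z_{n+1}^k$, $D$ multiplies it by $\sum z_i$, and
\begin{equation}\label{faction}
f_kF=\sum_{i=1}^n\Res_{z=\infty}z^kF(z_1,\dots,z_{i-1},z,z_i,\dots,z_{n-1})\,\psi(z)\prod_{j<i}\varphi(z-z_j)\,dz.
\end{equation}
The ring $\Lambda$ of symmetric polynomials acts on $\cP_n$ by multiplication. Since $\log\varphi(z)=2h_1h_2h_3z^{-3}+\cdots$, this action is generated by the $\Psi_k$, so it descends to every quotient of $\cW(m)$ by an ideal. The power sums $P_l=\sum z_i^l$ satisfy
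\begin{equation}\label{powersum}
[P_l,e_k]=e_{k+l},\qquad[P_l,f_k]=-f_{k+l}.
\end{equation}

Formula \eqref{faction} defines operators $f_k=f_k^\psi$ for any rational function $\psi$. Let $\cN_\psi\subset\cP$ be the graded subspace whose degree $n$ part is killed by all products of $n$ of these. It is stable under $\Lambda$, $e_k$ and $f_k$. We abbreviate $\cN_m=\cN_{\psi_m}$ for $m\in\C\cup\{\infty\}$, and set $\cM=\cP/\cN_\infty$. These objects are symmetric in the $h_i$. Let $T_u$ be multiplication by $\prod_i(z_i-u)$. By \eqref{faction},
\begin{equation}\label{baxter}
f_k^\psi\,T_u=T_u\,f_k^{(z-u)\psi},\qquad\text{so that}\qquad\cN_{(z-u)\psi}=\{F\ |\ T_uF\in\cN_\psi\}.
\end{equation}

\begin{lemma}\label{cyclic}
The map $\cP\ra\cW(m)$ is onto, and the preimage of $\cI(m)$ is $\cN_m$. Hence $\cV(m)=\cM/\ker T_m$.
\end{lemma}

\begin{proof}
We claim that a graded subspace of $\cW(m)$ which is stable under $D$ and $J_{\pm1}$ is an ideal. By \eqref{cubic}, $e_1=\beta\partial$, and $[f_1,J_k]=-\beta kJ_{k+1}$ for $k>0$. So the subspace is stable under all $J_k$, and hence under $w_0$. For $k\neq0$, $[J_k,w_0]$ equals $k\beta L_k$ plus a multiple of $J_k$. Also, $[L_k,w_0]$ equals $2kw_k$ plus modes of fields of weight at most $2$. The claim now follows from Lemma \ref{witt}.

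Apply the claim to the images of $\cP$ and $\cN_m$. The first is $\cW(m)$, and the second is a proper ideal. Conversely, any proper ideal is stable under the $f_k$, so its preimage lies in $\cN_m$.
\end{proof}

Let $m=m'+m''$, and let $\pr:\cW(m')\otimes\cW(m'')\ra\cW(m')$ take the vacuum component in the second factor. By \eqref{cubic}, $D$ acts on the tensor product as
$$D\otimes1+1\otimes(D+m'L_0)-\sum_{k>0}kJ_k\otimes J_{-k}.$$
Hence $\pr$ commutes with $D$ and $e_0$, and
\begin{equation}\label{projection}
\pr\Delta(F(e)1)=F(e)1,\qquad F\in\cP .
\end{equation}
Let $\mu_u=u\delta_1+(m-u)\delta_0$, the point where $p_k=u$ for all $k\geq1$. By \eqref{projection}, its value on $F(e)1$ is $(f_0^{\psi_u})^nF/n!$, for $F\in\cP_n$. Let $\ell(F)$ be the coefficient of $p_1^n$ in the symbol of $F(e)1$. Using \eqref{baxter} and comparing coefficients of $u^n$, we obtain
\begin{equation}\label{twopoint}
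\mu_u(F(e)1)=\frac1{n!}(f_0^{\psi_u})^nF=(-1)^n\ell(T_uF).
\end{equation}

\begin{cor}\label{inclusion}
The sum $m=m'+m''$ is a splitting if and only if $\cN_m\subset\cN_{m'}$. This holds if $T_m$ is invertible on $\cV(m')$.
\end{cor}

\begin{proof}
A splitting gives the inclusion by \eqref{projection}. The inclusion gives $\mu_{m'}\in X_{\cV(m)}$ by \eqref{twopoint}, and Proposition \ref{criterion} applies. For the last assertion, note that $T_m\cN_m\subset\cN_\infty\subset\cN_{m'}$.
\end{proof}

A character of $\Lambda$ in degree $n$ is a multiset $\nu=[x_1]+\dots+[x_n]$ of complex numbers. We call $\nu$ a \emph{weight} of a $\Lambda$-module if its generalized eigenspace, denoted by a subscript $\nu$, is nonzero. Write $\nu(x)$ for the multiplicity of $x$ in $\nu$, and let $\psi^\nu(z)=\psi(z)\prod\varphi(z-x_i)$. The order of the pole of $\psi_m^\nu$ at $x$ is
\begin{equation}\label{order}
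o_{m,\nu}(x)=\delta_{x,0}-\delta_{x,m}+\sum_{i=1}^3\big(\nu(x-h_i)-\nu(x+h_i)\big).
\end{equation}

\begin{lemma}\label{pole}
Let $\nu$ be a weight of a quotient algebra of $\cW(m)$. If $o_{m,\nu}(x)>0$, then $\nu+[x]$ or $\nu-[x]$ is also a weight of this algebra.
\end{lemma}

\begin{proof}
By \eqref{powersum}, $f_0$ is a sum of components which change the weight by $-[x']$, for various $x'$. Likewise, $e(z)=\sum e_kz^{-k-1}$ is a sum of components which change the weight by $[x']$ and are rational in $z$, with a pole only at $x'$. For an eigenvector $v$ of weight $\nu$ we have $(1-\psi_m^\nu(z))v=f_0e(z)v-e(z)f_0v$. Take components of weight $\nu$, and compare poles at $x$.
\end{proof}

\section{Plane partitions}

A \emph{box} is an element $B$ of $\Z^3$, and its \emph{content} is $\chi(B)=\sum B_ih_i$. Let $\epsilon_i$ be the standard basis, and let $\one=(1,1,1)$. A \emph{plane partition} is a finite lower set $\pi\subset\N^3$, and its weight is $\wt(\pi)=\sum_{B\in\pi}[\chi(B)]$. We treat two situations together.
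\begin{enumerate}[(a)]
\item $h_1/h_2\notin\mathbb{Q}$, $\Gamma=0$, and $\psi=\psi_\infty$.
\item \eqref{rational} holds, $1\leq N\leq b$, $\Gamma=\Z(N,N-a-b,N-b)$, and $\psi=\psi_{Na}$.
\end{enumerate}
Order $\Z^3/\Gamma$ by $B<B+\epsilon_i$, and let $\fB$ be the image of $\N^3$. In case (b), the boxes of $\N^3$ with $B_1<N$ map bijectively onto $\fB$. In both cases the kernel of $\chi$ on $\Z^3/\Gamma$ is $\Z\one$. Hence boxes whose contents differ by $0$ or $\pm h_i$ are comparable.

The modules in the next lemma were found in \cite{FFJMM,FJMM} for the quantum toroidal algebra, and appear in \cite{FNMZ,PII} for the Yangian. We include a proof of the form we need.

\begin{lemma}\label{thin}
The space $\cP/\cN_\psi$ has a basis $v_\pi$ indexed by the finite lower sets $\pi\subset\fB$, such that
$$e_kv_\pi=\sum_{B\ \mathrm{addable}}\chi(B)^kE(\pi,B)\,v_{\pi+B},\qquad E(\pi,B)\neq0 .$$
The poles of $\psi^{\wt(\pi)}$ are simple, and they are the contents of the addable and removable boxes of $\pi$.
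\end{lemma}

\begin{proof}
Let $Y=\fB\setminus\pi$, and put $o(B)=\sum_{\sigma\subset\{1,2,3\}}(-1)^{|\sigma|}1_Y(B-\epsilon_\sigma)$, where $\epsilon_\sigma=\sum_{i\in\sigma}\epsilon_i$. For $\pi=\emptyset$, this function is $1$ at the origin, $-1$ at $(N,0,0)$ in case (b), and $0$ elsewhere. Removing a box of content $x$ from $Y$ changes $\sum_Bo(B)[\chi(B)]$ by $\sum_i([x+h_i]-[x-h_i])$. So the order of the pole of $\psi^{\wt(\pi)}$ at $x$ is $\sum_{\chi(B)=x}o(B)$.

Only the box with $B\in Y$ and $B-\one\notin Y$ contributes to this sum. For this box, the sets $\sigma$ with $B-\epsilon_\sigma\in Y$ form a subcomplex of the boundary of a triangle. We get $o(B)=1$ if this subcomplex has no vertices or is the whole boundary, and $o(B)\leq0$ otherwise. In the first case $B$ is addable. In the second, $B-\one$ is maximal in the complement of $Y$. It lies in $\fB$, because the second case does not occur for $\pi=\emptyset$, and so it is removable. This proves the last assertion.

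Choose a total order $\prec$ refining $<$. Define $E(\pi,B)$ to be the product of $\varphi(\chi(B)-\chi(B'))$ over all $B'\in\pi$ with $B'\succ B$. These $B'$ are incomparable with $B$, so the product is finite and nonzero. On the span of symbols $v_\pi$, define $e_k$ as stated, and define
$$f_kv_\pi=-\sum_{B\ \mathrm{removable}}\chi(B)^k\,\frac{\Res_{\chi(B)}\psi^{\wt(\pi-B)}}{E(\pi-B,B)}\,v_{\pi-B}.$$
Since $\varphi(z)\varphi(-z)=1$, the off-diagonal entries of $[f_k,e_l]$ vanish. Since $\varphi(0)=-1$, the residue theorem shows that its diagonal entries are $\Res_\infty z^{k+l}\psi^{\wt(\pi)}dz$. Hence $F\mapsto F(e)v_\emptyset$ intertwines \eqref{faction} with $f_k$. The addable and removable boxes of each $\pi$ have distinct contents. Therefore this map is onto, and its kernel is $\cN_\psi$.
\end{proof}

\begin{cor}\label{pit}
For all $h_1,h_2,h_3$, every weight of $\cM$ is the weight of a plane partition. If $B\in\N^3$ has content $m$, every weight of $\cV(m)$ is the weight of a plane partition not containing $B$.
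\end{cor}

\begin{proof}
Let $g\in\Lambda$, and form $\prod_\pi(g-g(\wt\pi))$ over the plane partitions of size $n$ in question. If $h_1/h_2\notin\mathbb{Q}$, this element maps $\cP_n$ into $\cN_\infty$, respectively $\cN_{\chi(B)}$, by Lemma \ref{thin} and \eqref{baxter}. This condition is polynomial in the $h_i$, so it always holds.
\end{proof}

\begin{prop}\label{macmahon}
For all $m$, the map $\cP\ra\cW(m)$ identifies $\cM$ with $\cW(m)$, and $\ker T_m$ with $\cI(m)$. The dimension of $\cM_\nu$ is the number of plane partitions of weight $\nu$. In particular, $\cI(m)\neq0$ if and only if $m$ is integral.
\end{prop}

\begin{proof}
By MacMahon's formula, $\dim\cW(m)_n$ is the number $P(n)$ of plane partitions of size $n$. By Lemma \ref{thin}, $\dim\cM_n=P(n)$ if $h_1/h_2\notin\mathbb{Q}$, and so $\dim\cM_n\leq P(n)$ in general.

Assume \eqref{rational}. By Corollary \ref{pit}, the weights of $\cV(h_3)=\cH$ are supported in $\Sigma$, which does not contain $Kh_3$ for $K\geq1$. By Corollary \ref{inclusion} and induction, $Kh_3=h_3+\dots+h_3$ is a splitting. So $\cV(Kh_3)$ is the image of the Miura map, which has dimension $P(n)$ in degree $n\leq K$. Hence $\dim\cM_n=P(n)$ in all cases. The spaces $\cM_n$ thus form a vector bundle over the parameter space, and the weight multiplicities follow from Lemma \ref{thin} by continuity.

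By \eqref{projection}, the kernel of $\cP\ra\cW(m)$ does not depend on $m$. For nonintegral $m$ it lies in $\cN_m=\cN_\infty$, and the dimensions show that it equals $\cN_\infty$.
\end{proof}

\section{The structure of the ideal $\cI(m)$}

In this section we assume \eqref{rational} and $m\in\Z$, and all weights are supported in $\Z$. Let $\cP_\nu$ and $\cN_{m,\nu}$ be the completions of $\cP$ and $\cN_m$ at the character $\nu$ of $\Lambda$. Thus $\cP_\nu$ is the sum of the rings $\C[[z_1-x_1,\dots,z_n-x_n]]$ over all orderings of $\nu$. Let $e_{x,k}:\cP_\nu\ra\cP_{\nu+[x]}$ be multiplication by $(z_{n+1}-x)^k$, and assign it the degree
\begin{equation}\label{degree}
\deg e_{x,k}=2k+1-o_{m,\nu}(x).
\end{equation}
The monomials $e_{x_n,k_n}\cdots e_{x_1,k_1}1$ form a topological basis of $\cP_\nu$. Let $\cP_\nu^{>0}$ be the closed span of those of positive degree. Our goal is to show that $\cI(m)$ is generated in positive degree.

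We recall some standard geometry; see \cite{NY,Ne,SV,T}. Let $W$ be a finite-dimensional graded vector space, and put $W(x)=\dim W_x$. Let $\fM(n)$ be the smooth moduli space of torsion-free sheaves $E$ on $\mathbb{P}^2$ with $c_2=n$, framed by $W$ at infinity. A torus $\mathbb{T}$ acts on $\C^2$ and on $W$, with finitely many fixed points in $\fM(n)$. There is a projective map from $\fM(n)$ to the Uhlenbeck space, with central fiber $\fL(n)$. The pairs $E'\subset E$ of colength one form a smooth variety. It is the projectivization of the universal sheaf on $\fM(n)\times\C^2$, has the expected dimension, and carries a line bundle $\cL=E/E'$.

Convolution with $c_1(\cL)^k$, with $E/E'$ supported at the origin, defines operators $e_k$ on the free $H^*_{\mathbb{T}}(\mathrm{pt})$-module $\bigoplus_nH_*^{\mathbb{T}}(\fL(n))$. Let $f_k$ be their adjoints for the intersection form. After rescaling by nonzero constants, these operators satisfy the relations of Theorem \ref{yangian} \cite{SV,T}, with
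$$\psi=\psi_W=\prod_x\Big(\frac{z-x-h_3}{z-x}\Big)^{W(x)}.$$
Here the $h_i$ and the degrees of $W$ play the role of the equivariant parameters.

We specialize these parameters to the cocharacter which gives the coordinates $\xi_1,\xi_2$ degrees $a,b$ and acts on $W$ by its grading. The fixed locus of this cocharacter is a disjoint union of smooth varieties $\fM_\nu$, where $\nu=\nu(E)$ is the character of $H^1(E(-1))$. By the ADHM description,
$$\dim\fM_\nu=\sum_x\nu(x)\big(W(x)+W(x+a+b)+\nu(x+a)+\nu(x+b)-\nu(x)-\nu(x+a+b)\big).$$
The fixed points of the Uhlenbeck space correspond to fixed framed vector bundles $E_0$, and the projective map $\varpi$ from $\fM_\nu$ to this space sends $E$ to $E^{\vee\vee}$. The restriction of $E_0$ to $\C^2$ is a graded free $\C[\xi_1,\xi_2]$-module. The fiber $Y_\nu(E_0)$ of $\varpi$ is the variety of its graded quotients $G=E_0/E$ with character $\nu-\nu(E_0)$. Each such fiber is isomorphic to a central fiber for another framing. It is therefore paved by Bia{\l}ynicki-Birula cells, and its homology is spanned by algebraic cycles.

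The fixed pairs $E'\subset E$ with $E/E'$ in degree $x$ form a smooth variety $\fP$, with proper maps $q_1:\fP\ra\fM_\nu$ and $q_2:\fP\ra\fM_{\nu+[x]}$. The fibers of $q_1$ are the spaces of one-dimensional quotients of $\Tor_0(E,\C)_x$, and
$$\dim\fP-\dim\fM_\nu=W(x)-\nu(x)+\nu(x-a)+\nu(x-b)-\nu(x-a-b)-1.$$
Define $\bar e_{x,k}=q_{2*}(c_1(\cL)^k\cap q_1^!(\cdot))$ on the homology of each fiber. Let $S_\nu$ be the homology of the central fiber, where $H_i$ is placed in degree $\dim\fM_\nu-i$. The two dimension formulas show that $\bar e_{x,k}$ has degree $2k+1$ minus the order of the pole of $\psi_W^\nu$ at $x$. Let $\rad S_\nu$ be the radical of the intersection form. The next two lemmas follow the pattern of \cite[Sections 13 and 14]{N}.

\begin{lemma}\label{generation}
If $\nu\neq\nu(E_0)$, then $H_*(Y_\nu(E_0))$ is spanned by the images of the operators $\bar e_{x,k}$.
\end{lemma}

\begin{proof}
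It suffices to prove this for Chow groups. Let $s_x$ be the dimension of the socle of $G$ in degree $x$, and note that $\dim\Tor_1(E,\C)_x=s_{x-a-b}$. For $n\geq1$, let $Y_{x,n}\subset Y_\nu(E_0)$ be the locus where $s_x=n$ and $s_{x'}=0$ for all $x'<x$. It is open in the closed set $\{s_x\geq n\}$, and the complement lies in strata with smaller $x$, or with the same $x$ and larger $n$. By induction, it is enough to show that every cycle class on $Y_{x,n}$ is the restriction of a class on $\{s_x\geq n\}$ that is obtained from the operators $\bar e_{x,k}$.

Let $Y'\subset Y_{\nu-n[x]}(E_0)$ be the open set where $s_x=s_{x-a-b}=0$. Over $Y'$, $\Tor_0(E,\C)_x$ is a vector bundle. Dividing $G$ by its socle in degree $x$ identifies $Y''=\{s_x=n,\ s_{x-a-b}=0\}$ with the Grassmann bundle of rank $n$ quotients of this vector bundle. The chains of $n$ modifications in degree $x$ which end in $Y''$ form the corresponding flag bundle. At each step of such a chain $\Tor_1(E,\C)_x=0$, so $q_1$ is a projective bundle there and $q_1^!$ is the flat pullback. Cycles on $Y'$ extend to $Y_{\nu-n[x]}(E_0)$. By the projective bundle formula, the images of the products $\bar e_{x,k_n}\cdots\bar e_{x,k_1}$ therefore restrict to a spanning set of the Chow group of $Y''$. These classes are supported on $\{s_x\geq n\}$, and $Y_{x,n}$ is open in $Y''$.
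\end{proof}

\begin{lemma}\label{perverse}
In degrees $\leq0$, $\rad S_\nu$ is spanned by the subspaces $\bar e_{x,k}(\rad S_{\nu-[x]})$.
\end{lemma}

\begin{proof}
Let $\cK_\nu=\varpi_*\C_{\fM_\nu}[\dim\fM_\nu]$, and let $i$ be the inclusion of the trivial bundle. Then $S_\nu=H^*(i^!\cK_\nu)$, the intersection form is the map $i^!\cK_\nu\ra i^*\cK_\nu$, and convolution operators come from morphisms of these complexes \cite[Chapter 8]{CG}. By the decomposition theorem \cite{BBD}, $\cK_\nu$ is a sum of shifted simple perverse sheaves $\cG$. Unless $\cG$ is supported at the trivial bundle, $i^!\cG$ lies in positive degrees and $i^*\cG$ lies in negative degrees. So $\rad S_\nu$ is the sum of the contributions of these $\cG$, and in degrees $\leq0$ only the perverse cohomology ${}^pH^t\cK_\nu$ with $t<0$ contributes.

Let $\eta:\cK'\ra\cK_\nu$ be the sum of the morphisms $\bar e_{x,k}$, where $\cK'$ is a finite sum of shifts of the $\cK_{\nu-[x]}$. We claim that ${}^pH^t(\eta)$ is onto for $t\neq0$. A surjection of semisimple perverse sheaves is split on each isotypic component, so the lemma will follow by passing to the graded pieces of the perverse filtration.

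If the claim fails, there is a split surjection $\cK_\nu\ra\cG[-t]$, with $\cG$ simple, whose composite $\eta'$ with $\eta$ vanishes on ${}^pH^t$. Let $E_0$ be a general point of the support $Z$ of $\cG$. Over the open set of bundles with character $\nu$, the map $\varpi$ is an isomorphism and $\cK_\nu$ is perverse. Since $t\neq0$, we have $\nu(E_0)\neq\nu$. By Lemma \ref{generation}, $\eta'$ is nonzero on the cohomology of the costalks at $E_0$.

Now consider a simple summand $\cG'[-t']$ of $\cK'$. If its support does not contain $Z$, its costalk is zero. If its support is $Z$, it is a shifted local system near $E_0$. It can then contribute only when $t'=t$, and in that case the map is zero by assumption. If its support is larger than $Z$, the induced map factors through $i_Z^!\cG'\ra i_Z^*\cG'$. Near $E_0$ these two complexes have locally constant cohomology in degrees $>-\dim Z$ and $<-\dim Z$, respectively, so the contribution is again zero. This is a contradiction.
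\end{proof}

\begin{thm}\label{positivity}
For every $\nu$,
$$\cN_{m,\nu}\subset\cN_{\infty,\nu}+\cP_\nu^{>0}+\sum_{x,k}e_{x,k}\,\cN_{m,\nu-[x]} .$$
\end{thm}

\begin{proof}
Let $W$ have a basis with the two strings of degrees $0,h_3,\dots,(K-1)h_3$ and $m-h_3,\dots,m-Kh_3$. Then
$$\psi_W=\psi_{Kh_3}(z)\,\frac{z-m}{z-m+Kh_3}.$$
Take $K$ so large that $Kh_3$ and $m-Kh_3$ do not occur in $\nu$. By \eqref{baxter}, at $\nu$ and at all its submultisets, $\cN_{\psi_W}$ has the same completion as $\cN_m$, and $\cN_{Kh_3}$ has the same completion as $\cN_\infty$. In this range, $\bar e_{x,k}$ has the degree \eqref{degree}.

By the localization theorem, the specialized equivariant homology is the sum of the spaces $S_\nu$. The operators $e_k$ give maps $\sigma:\cP_\nu\ra S_\nu$. Under localization, the correspondences and the intersection form are multiplied by invertible Euler classes, whose constant terms depend only on $\nu$ and $x$. So the radical is unchanged, and $e_{x,k}$ acts as a nonzero multiple of $\bar e_{x,k}$ plus terms of higher degree. By Lemma \ref{generation} and descending induction on the degree, $\sigma$ is onto and $\sigma(\cP_\nu^{>0})=S_\nu^{>0}$. Since $f_k$ is adjoint to $e_k$, we get $\cN_{m,\nu}=\sigma^{-1}(\rad S_\nu)$. In the same way, Lemma \ref{perverse} gives
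$$\rad S_\nu\subset S_\nu^{>0}+\sum_{x,k}e_{x,k}(\rad S_{\nu-[x]}).$$
It remains to show that $\ker\sigma\subset\cN_{\infty,\nu}$. For this it suffices to show that if $F\in\cP_n$ maps to zero in the specialized homology, then $F\in\cN_{Kh_3}$.

Shift the equivariant parameters of the second string by $t$, and work over the local ring $\cO=\C[t]_{(t)}$. The homology is a free $\cO$-module, and $\cP_n\otimes\cO$ maps onto it by Nakayama's lemma. So $F$ lifts to an element $F_t$ of the kernel. This element lies in $\cN_\psi$ for $\psi=\psi_{Kh_3}(z)(z-m-t)/(z-m+Kh_3-t)$. By \eqref{baxter}, $T_{m+t}F_t\in\cN_{Kh_3}\otimes\cO$. Up to sign, $T_{m+t}$ is monic in $t$, so it is injective on $(\cP_n/\cN_{Kh_3})\otimes\cO$. Hence $F_t\in\cN_{Kh_3}\otimes\cO$, and we set $t=0$.
\end{proof}

\section{A free field realization of $\cV(m)$}

\begin{lemma}\label{hard}
Assume \eqref{rational}, and let $1\leq N\leq b$ and $M\geq1$. Then $m=Na+Mb$ is a splitting.
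\end{lemma}

\begin{proof}
Let $m'=Na$, and use the description of $\cV(m')$ in Lemma \ref{thin}. A monomial $e_{x_n,k_n}\cdots e_{x_1,k_1}1$ vanishes in $\cV(m')$ unless all $k_i=0$ and the $x_i$ are the contents of boxes added successively to form a lower set $\pi\subset\fB$. In that case $o_{m',\nu}(x_i)=1$ at each step. By \eqref{order} and \eqref{degree}, the degree of the monomial is then the number of boxes of $\pi$ of content $m$, minus the number of content $m'$.

The box $(N-1,M-1,-1)$ is not in $\fB$. So the boxes of content $m$ in $\fB$ are $(N,M,0)+k\one$, for $k\geq0$. Each lies above the box $(N,0,0)+k\one\in\fB$, which has content $m'$. Hence the degree is at most $0$, and $\cP_\nu^{>0}\subset\cN_{m',\nu}$. By Theorem \ref{positivity} and induction on the size of $\nu$, we obtain $\cN_{m,\nu}\subset\cN_{m',\nu}$ for all $\nu$. Thus $\cN_m\subset\cN_{m'}$, and Corollary \ref{inclusion} applies.
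\end{proof}

\begin{thm}\label{embedding}
Let $m\neq0$ be integral, with parts $m_1,\dots,m_r$. The iterated coproduct induces an embedding $\cV(m)\hookrightarrow\cV(m_1)\otimes\dots\otimes\cV(m_r)$.
\end{thm}

\begin{proof}
Suppose that $r\geq2$. In each case below we find a part $m'$ such that $m=m'+(m-m')$ is a splitting, and the parts of $m-m'$ are the remaining parts of $m$. The theorem then follows by induction.

If $h_1/h_2\notin\mathbb{Q}$, choose $i$ with $l_i\geq1$, and let $m'=h_i$. Every box $B\in\N^3$ of content $m$ has $B_i\geq1$. By Corollary \ref{pit}, $T_m$ is invertible on $\cV(h_i)$, so Corollary \ref{inclusion} applies.

Now assume \eqref{rational} and \eqref{parts}. If $j\geq1$, then $m\notin\Sigma$, and the same argument works with $m'=h_3$. If $j=0$ and $\rho\geq1$, apply Lemma \ref{hard} with $N=\rho$. If $j=\rho=0$, then $s\geq1$, and we apply it with $N=b$.
\end{proof}

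\section{The associated variety of $\cV(m)$}

Throughout this section $m\neq0$ is integral. By Corollary \ref{inclusion} and Proposition \ref{macmahon}, every term in a splitting of $m$ is integral. In particular, $\mu_u\notin X_{\cV(m)}$ for nonintegral $u$.

\begin{lemma}\label{atomic}
Every point of $X=X_{\cV(m)}$ is a finite sum $\sum n_i\delta_{y_i}$.
\end{lemma}

\begin{proof}
Let $\mu\in X$. The ideal of symbols of $\cI(m)$ is nonzero, since some $\mu_u$ is not in $X$. Choose a nonzero element of this ideal with the least order of vanishing at $\mu$, and suppose that it involves only $p_1,\dots,p_n$. If the vectors $\Theta_g\mu$ spanned all directions in these coordinates, some $\Theta_g$ would lower its order of vanishing, contrary to Lemma \ref{witt}. So there is a nonconstant polynomial $f$ with $\mu(gf')=0$ for all $g$. Hence $\mu$ is a finite linear combination of derivatives $\delta_{y_i}^{(k)}$, with distinct $y_i$.

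The fields $\Theta_g$ with $g(y_i)=0$ for all $i$ preserve the finite-dimensional spaces of such combinations of bounded order. Their flows on these spaces preserve $X$. Using the Chinese remainder theorem, we may in particular rescale around each $y_i$ separately, which multiplies the coefficient of $\delta_{y_i}^{(k)}$ by $t^k$.

Suppose that the highest derivative at $y_1$ has order $k\geq1$. After a translation, $y_1=0$. If $k\geq2$, the flow of a field which agrees with $y^k\partial_y$ to high order at $0$ adds an arbitrary multiple of $\delta_0'$. By making this multiple large, rescaling and passing to the limit, we find that $X$ contains a point $\delta_0'+\sum n_i\delta_{y_i}$. For $k=1$, rescaling suffices. Now contract the whole line to $0$, while rescaling around $0$ to keep the coefficient of $\delta'_0$ fixed. This shows that $X$ contains the point with $p_1=1$ and $p_k=0$ for $k\geq2$, so $\ell$ vanishes on $\cN_m$. Since $\cN_m$ is stable under $T_u$, \eqref{twopoint} gives $\mu_u\in X$ for all $u$. This is a contradiction.
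\end{proof}

We now need to exclude splittings other than those of Theorem \ref{embedding}. Assume \eqref{rational}, and for $t\geq0$ and large $C$ define the plane partition
$$\Pi_t=\{B\in\N^3\ |\ aB_1+bB_2\leq C,\ B_3<t\}.$$
For a finitely supported function $\nu:\Z\ra\Z$, let $\Pi_t*\nu$ denote the sum of $\wt(\Pi_t)$ and the translate of $\nu$ by $th_3$.

\begin{lemma}\label{prism}
Fix $t$, $\nu$ and integers $x,n$, and let $C$ be large. A plane partition of weight $\Pi_t*\nu$ consists of $\Pi_t$ with a plane partition of weight $\nu$ placed on top. Moreover,
$$o_{n+th_3,\,\Pi_t*\nu}(x+th_3)=o_{n,\nu}(x).$$
\end{lemma}

\begin{proof}
No content exceeds $C$, so every layer $B_3=k$ lies in the triangle $aB_1+bB_2\leq C$. Suppose that $k<t$ and that the layers below $k$ are full. The remaining boxes of content greater than $C-(k+1)(a+b)$ lie in layer $k$. Comparing weights, this layer contains every point with $C-a-b<aB_1+bB_2\leq C$, and so it is full. This proves the first claim. For the second, the product of the factors $\varphi$ over $\Pi_t$ telescopes to $z/(z-th_3)$, times factors whose zeros and poles are within a bounded distance of $C$.
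\end{proof}

\begin{lemma}\label{unique}
Let $m=\sum n_i$ be a splitting in which every $n_i$ has exactly one part. Then the $n_i$ are the parts of $m$.
\end{lemma}

\begin{proof}
To a subcollection of the $n_i$ with sum $m'$, attach the image $\cA$ of $\cW(m')$ in the corresponding tensor product. It has $\cV(m')$ as a quotient. By \eqref{projection}, the weights of $\cA$ are weights of $\cV(m)$, and they remain weights of $\cA$ when further terms are appended to the subcollection.

Suppose that $h_1/h_2\notin\mathbb{Q}$ and that $h_i$ occurs $t_i$ times. If $t_i>l_i$, the plane partition $\{B\leq l\}$ gives a weight of $\cV(t_ih_i)$ which is not a weight of $\cV(m)$. So $t_i\leq l_i$ for all $i$. Since $t-l\in\Z\one$ and $\min l_i=0$, we get $t=l$.

Now assume \eqref{rational}, and write \eqref{parts} as $m=jh_3+\rho a+Mb$. The boxes
$$B'=(\rho,M,j),\qquad B''=(0,M+a+b-\rho,\,j+b-\rho)$$
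both have content $m$. All $n_i$ other than $h_3$ lie in $\Sigma$, so $h_3$ occurs at least $j$ times. The content $(j+1)h_3$ does not occur in $\Pi_{j+1}$, so $\wt(\Pi_{j+1})$ is a weight of $\cV((j+1)h_3)$, by Proposition \ref{macmahon}. By Lemma \ref{prism}, a plane partition of this weight contains $B'$. By Corollary \ref{pit}, it is not a weight of $\cV(m)$. Hence $h_3$ occurs exactly $j$ times.

We claim that at most one $n_i$ lies in $\{a,2a,\dots,(b-1)a\}$. The same then holds with $a$ and $b$ interchanged, and the lemma follows from the uniqueness of \eqref{parts}. Suppose that there are two such terms $\rho_1a$ and $\rho_2a$, so that $b\geq2$. Let $\cA$ be attached to the $j$ copies of $h_3$ and $\rho_1a$, and let $\cA'$ be obtained by appending $\rho_2a$. Then $\Pi_j*0$ is a weight of $\cA$.

We will add contents one at a time. Suppose that $\Pi_j*\nu$ is a weight of $\cA$ and $\nu(x)=0$. By Lemma \ref{prism}, $\Pi_j*(\nu-[x])$ is not a weight. By Lemma \ref{pole}, $\Pi_j*(\nu+[x])$ is a weight provided that
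\begin{equation}\label{step}
\begin{split}
\delta_{x,0}-\delta_{x,n}&+\big(\nu(x-b)-\nu(x+b)\big)+\big(\nu(x-a)-\nu(x-a-b)\big)\\
&+\big(\nu(x+a+b)-\nu(x+a)\big)>0,
\end{split}
\end{equation}
where $n=\rho_1a$. The same holds for $\cA'$, with $n=(\rho_1+\rho_2)a$. By a \emph{row} we mean a progression of contents with step $b$, added in increasing order. In each of the two cases below, the rows lie in distinct classes modulo $b$.

\smallskip
{\bf Case 1}: $\rho_1<\rho$, so that $\rho\geq2$. For $k=0,1,\dots,b-\rho$ in turn, add a row of length $M+a+b-\rho+1$ starting at $kh_3$. Neither $n$ nor $a$ is congruent to an entry of these rows. The left side of \eqref{step} equals $1$ at each step. The contribution comes from $\delta_{x,0}$ or the third bracket at the start of a row, and from the first bracket afterwards.

Let $\nu$ be the result. A plane partition of weight $\nu$ has no box of content $a$, so it lies in the plane $B_1=0$. It has $B_3\leq b-\rho$, so its boxes are determined by their contents. Hence every plane partition of weight $\Pi_j*\nu$ contains $B''$, contrary to Corollary \ref{pit}.

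\smallskip
{\bf Case 2}: $\rho_1\geq\rho$. For $k=0,1,\dots,\rho-1$ in turn, add a row of large length $K$ starting at $ka$, working in $\cA$. Then add a row of length $M+1$ starting at $\rho a$, working in $\cA$ if $\rho_1>\rho$, and in $\cA'$ if $\rho_1=\rho$. At each step $x\not\equiv n$ modulo $b$, and the left side of \eqref{step} equals $1$. The contribution comes from $\delta_{x,0}$ or the second bracket at the start of a row, and from the first bracket afterwards. The terms of the third bracket vanish, except in the last row when $\rho=b-1$, where they cancel.

Let $\nu$ be the result, and let $\pi$ be a plane partition of weight $\nu$ not containing $(\rho,M,0)$. It lies in the plane $B_3=0$. A box of $\pi$ with large content and $B_1\geq\rho$ has $B_2<M$, so $B_1$ is large. This box and its $b-1$ predecessors in the first direction would then give large contents in every class modulo $b$. But $\nu$ has no large content in the class of $\rho a$. So all large contents come from boxes with $B_1<\rho$, and these boxes account for exactly the $\rho$ long rows. The remaining boxes have contents in a single class, so they all have $B_1=\rho$. There are $M+1$ of them, so $\pi$ contains $(\rho,M,0)$ after all. Hence every plane partition of weight $\Pi_j*\nu$ contains $B'$, again contrary to Corollary \ref{pit}.
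\end{proof}

\begin{thm}\label{variety}
Let $m\neq0$ be integral, with parts $m_1,\dots,m_r$. Then
$$X_{\cV(m)}=\{m_1\delta_{y_1}+\dots+m_r\delta_{y_r}\ |\ y_1,\dots,y_r\in\C\},$$
and this variety is irreducible of dimension $r$. A sum $m=\sum n_i$ with nonzero terms is a splitting if and only if it is obtained by grouping the parts of $m$.
\end{thm}

\begin{proof}
Theorem \ref{embedding} and Proposition \ref{criterion} show that these points lie in $X_{\cV(m)}$, and that groupings of the parts are splittings. Conversely, let $m=\sum n_i$ be a splitting with nonzero terms. Each $n_i$ is integral. By Theorem \ref{embedding}, replacing each $n_i$ with its parts gives another splitting, which by Lemma \ref{unique} consists of the parts of $m$. By Lemma \ref{atomic} and Proposition \ref{criterion}, every point of $X_{\cV(m)}$ comes from a splitting, so there are no other points. Finally, distinct $y_i$ are determined by $\sum m_i\delta_{y_i}$ up to permutation, which gives the dimension.
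\end{proof}

\section{A minimal strong generating set for $\cV(m)$}

We need one more known fact. The Fock space $\cV(h_i)_n$ is the specialized equivariant cohomology of the Hilbert scheme of $n$ points in $\C^2$. Here $J_{-1}^n1$ is a nonzero multiple of the unit, and $\Lambda$ acts by the Chern classes of the tautological bundle, which generate the ring \cite{ES,Le}. Since these operators are self-adjoint for a nondegenerate form,
\begin{equation}\label{fock}
f_0^n\ \text{does not vanish on any nonzero $\Lambda$-submodule of}\ \cV(h_i)_n .
\end{equation}

\begin{thm}\label{type}
Let $m\neq0$ be integral, and define $d$ by \eqref{defd}. Then $U_1,\dots,U_{d-1}$ is a minimal strong generating set for $\cV(m)$.
\end{thm}

\begin{proof}
A plane partition of size less than $d$ has no box of content $m$. So $\cI(m)$ vanishes in conformal weights below $d$, and none of these generators can be omitted. It suffices to find an element of $\cI(m)_d$ whose symbol involves $p_d$. Applying the derivation $p_k\mapsto3kp_{k+1}$ of Lemma \ref{witt} then eliminates every $p_k$ with $k\geq d$.

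Let $l$ attain the minimum in \eqref{defd}, and let $\nu$ be the weight of the plane partition $\{B\leq l\}$. If $B\neq0$ were a box of content $0$ in it, $l-B$ would give a smaller value in \eqref{defd}. So $\nu(0)=1$, and in particular some $l_i$ is $0$. By \eqref{twopoint}, the coefficient of $p_d$ in the symbol of $F(e)1$ is $\pm\ell(T'F)$, where $T'$ is the derivative of $T_u$ at $u=0$. Since $\nu(0)=1$, $T'$ is invertible on $\cM_\nu$. Also, $\cI(m)_\nu$ is a nonzero $\Lambda$-submodule of $\cM_\nu$. It is therefore enough to show that $\ell$ does not vanish on any nonzero $\Lambda$-submodule of $\cM_\nu$.

If $\nu(h_i)=0$ for some $i$, then $T_{h_i}$ is invertible on $\cM_\nu$, and this follows from \eqref{twopoint} and \eqref{fock}. This covers the case $h_1/h_2\notin\mathbb{Q}$, and the case \eqref{rational} with $l_3=0$. By symmetry, we may now assume \eqref{rational}, $l_1=0$, $l_3\geq1$ and $\nu(a)>0$. Then $l\geq(0,a+b-1,b-1)$. The box $(0,a+b,b)$ has content $0$, so $l_2=a+b-1$ or $l_3=b-1$. The box $(1,l_2-a-b+1,l_3-b+1)$ has content $m$, and gives the value $2(l_3-b+2)$ or $2(l_2-a-b+2)$ in \eqref{defd}, respectively. This is less than $d=(l_2+1)(l_3+1)$ unless $a=b=l_2=1$.

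In this last case exactly two plane partitions have weight $\nu$, namely $\{B\leq l\}$ and its mirror image. So $\dim\cM_\nu=2$. The operator $T_{h_1}$ is nilpotent on $\cM_\nu$, and it is nonzero because $\nu$ is a weight of $\cV(h_1)$, by Lemma \ref{thin}. Hence every nonzero submodule contains the line $T_{h_1}\cM_\nu$. By \eqref{twopoint} and \eqref{fock}, $\ell$ is nonzero on this line.
\end{proof}

\begin{thebibliography}{FFJMM}

\bibitem[Ad]{Ad} D. Adamovi\'c, \emph{Realizations of simple affine vertex algebras and their modules: the cases $\widehat{sl(2)}$ and $\widehat{osp(1,2)}$}, Comm. Math. Phys. 366 (2019).

\bibitem[Ar]{Ar} T. Arakawa, \emph{Associated varieties of modules over Kac--Moody algebras and $C_2$-cofiniteness of $W$-algebras}, Int. Math. Res. Not. (2015).

\bibitem[AMo]{AMo} T. Arakawa and A. Molev, \emph{Explicit generators in rectangular affine $\cW$-algebras of type $A$}, Lett. Math. Phys. 107 (2017).

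\bibitem[AM]{AM} T. Arakawa and A. Moreau, \emph{Sheets and associated varieties of affine vertex algebras}, Adv. Math. 320 (2017).

\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein and P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem[BFM]{BFM} M. Bershtein, B. Feigin and G. Merzon, \emph{Plane partitions with a ``pit'': generating functions and representation theory}, Selecta Math. 24 (2018).

\bibitem[CG]{CG} N. Chriss and V. Ginzburg, \emph{Representation theory and complex geometry}, Birkh\"auser, 1997.

\bibitem[CKLSS]{CKLSS} T. Creutzig, V. Kovalchuk, A. Linshaw, A. Song and U. R. Suh, \emph{Universal $2$-parameter $\mathcal{N}=2$ supersymmetric $\cW_\infty$-algebra}, arXiv:2604.20750.

\bibitem[CLI]{CLI} T. Creutzig and A. Linshaw, \emph{The super $\cW_{1+\infty}$ algebra with integral central charge}, Trans. Amer. Math. Soc. 367 (2015).

\bibitem[CLII]{CLII} T. Creutzig and A. Linshaw, \emph{Trialities of $\cW$-algebras}, Camb. J. Math. 10 (2022).

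\bibitem[ES]{ES} G. Ellingsrud and S. A. Str{\o}mme, \emph{Towards the Chow ring of the Hilbert scheme of $\mathbb{P}^2$}, J. Reine Angew. Math. 441 (1993).

\bibitem[FFJMM]{FFJMM} B. Feigin, E. Feigin, M. Jimbo, T. Miwa and E. Mukhin, \emph{Quantum continuous $\gl_\infty$: tensor products of Fock modules and $\cW_n$-characters}, Kyoto J. Math. 51 (2011).

\bibitem[FJMM]{FJMM} B. Feigin, M. Jimbo, T. Miwa and E. Mukhin, \emph{Quantum toroidal $\gl_1$-algebra: plane partitions}, Kyoto J. Math. 52 (2012).

\bibitem[FKRW]{FKRW} E. Frenkel, V. Kac, A. Radul and W. Wang, \emph{$\cW_{1+\infty}$ and $\cW(\gl_N)$ with central charge $N$}, Comm. Math. Phys. 170 (1995).

\bibitem[FNMZ]{FNMZ} M. Fukuda, S. Nakamura, Y. Matsuo and R.-D. Zhu, \emph{$SH^c$ realization of minimal model CFT: triality, poset and Burge condition}, J. High Energy Phys. (2015).

\bibitem[GG]{GG} M. Gaberdiel and R. Gopakumar, \emph{Triality in minimal model holography}, J. High Energy Phys. (2012).

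\bibitem[GR]{GR} D. Gaiotto and M. Rap\v{c}\'ak, \emph{Vertex algebras at the corner}, J. High Energy Phys. (2019).

\bibitem[GRZ]{GRZ} D. Gaiotto, M. Rap\v{c}\'ak and Y. Zhou, \emph{Deformed double current algebras, matrix extended $\cW_\infty$ algebras, coproducts, and intertwiners from the M2-M5 intersection}, arXiv:2309.16929.

\bibitem[HJ]{HJ} D. Hernandez and M. Jimbo, \emph{Asymptotic representations and Drinfeld rational fractions}, Compos. Math. 148 (2012).

\bibitem[Le]{Le} M. Lehn, \emph{Chern classes of tautological sheaves on Hilbert schemes of points on surfaces}, Invent. Math. 136 (1999).

\bibitem[Li]{Li} H. Li, \emph{Abelianizing vertex algebras}, Comm. Math. Phys. 259 (2005).

\bibitem[LI]{LI} A. Linshaw, \emph{Invariant theory and the $\cW_{1+\infty}$ algebra with negative integral central charge}, J. Eur. Math. Soc. 13 (2011).

\bibitem[LII]{LII} A. Linshaw, \emph{Universal two-parameter $\cW_\infty$-algebra and vertex algebras of type $\cW(2,3,\dots,N)$}, Compos. Math. 157 (2021).

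\bibitem[MO]{MO} D. Maulik and A. Okounkov, \emph{Quantum groups and quantum cohomology}, Ast\'erisque 408 (2019).

\bibitem[N]{N} H. Nakajima, \emph{Quiver varieties and finite dimensional representations of quantum affine algebras}, J. Amer. Math. Soc. 14 (2001).

\bibitem[NY]{NY} H. Nakajima and K. Yoshioka, \emph{Lectures on instanton counting}, CRM Proc. Lecture Notes 38 (2004).

\bibitem[Ne]{Ne} A. Negu\c{t}, \emph{Moduli of flags of sheaves and their $K$-theory}, Algebr. Geom. 2 (2015).

\bibitem[PI]{PI} T. Proch\'azka, \emph{Exploring $\cW_\infty$ in the quadratic basis}, J. High Energy Phys. (2015).

\bibitem[PII]{PII} T. Proch\'azka, \emph{$\cW$-symmetry, topological vertex and affine Yangian}, J. High Energy Phys. (2016).

\bibitem[PR]{PR} T. Proch\'azka and M. Rap\v{c}\'ak, \emph{$\cW$-algebra modules, free fields, and Gukov--Witten defects}, J. High Energy Phys. (2019).

\bibitem[SV]{SV} O. Schiffmann and E. Vasserot, \emph{Cherednik algebras, $W$-algebras and the equivariant cohomology of the moduli space of instantons on $\mathbb{A}^2$}, Publ. Math. IH\'ES 118 (2013).

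\bibitem[SeV]{SeV} A. Sergeev and A. Veselov, \emph{Generalised discriminants, deformed Calogero--Moser--Sutherland operators and super-Jack polynomials}, Adv. Math. 192 (2005).

\bibitem[SYZ]{SYZ} P. Shan, W. Yan and Q. Zhao, \emph{Associated varieties of simple affine vertex algebras at rational levels}, arXiv:2606.08990.

\bibitem[T]{T} A. Tsymbaliuk, \emph{The affine Yangian of $\gl_1$ revisited}, Adv. Math. 304 (2017).

\end{thebibliography}

\end{document}
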